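\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ADE}{\mathsf{ADE}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{definition}
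\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\begin{document}
\title[Simple $2$-representations of $N$hedral Soergel bimodules]{The simple transitive $2$-representations of trihedral and $N$hedral Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple transitive $2$-representations of trihedral Soergel bimodules, at every positive level and without assuming a grading. The graded ones with non-trivial apex are in bijection with the tricolored generalized $\ADE$ Dynkin diagrams, conjugate and exceptional types included. The remaining ones with non-trivial apex are semisimple and are indexed by a punctured plane curve.

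We also define $N$hedral Soergel bimodules for every $N\geq 2$ and prove the corresponding classification, in terms of module categories over the fusion category of quantum $\mathfrak{sl}_N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Classifying $2$-representations}
Simple transitive $2$-representations \cite{MM} are the composition factors of finitary $2$-representation theory, so one wants to list them for any $2$-category of interest. For Soergel bimodules of finite Coxeter type, Mackaay--Mazorchuk--Miemietz--Tubbenhauer--Zhang \cite{MMMTZ} reduced this problem to module categories over Lusztig's asymptotic fusion categories. Mackaay--Miemietz--Vaz \cite{MMV} extended the reduction to certain infinite Coxeter groups. In extended affine type $\mathsf A$ the fusion categories are then replaced by representation categories of reductive groups.

We treat a family that neither paper covers: quotients of affine type $\mathsf A$ Soergel bimodules for a realization deformed at a root of unity.

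\subsection*{The dihedral case}
The model is the small quotient of dihedral Soergel bimodules. Its graded simple transitive $2$-representations with non-trivial apex correspond to bicolored $\ADE$ Dynkin diagrams \cite{KMMZ}, \cite{MT}. The quantum Satake correspondence of Elias \cite{El1} links this list to the module categories over quantum $\mathfrak{sl}_2$.

\subsection*{The trihedral case}
Mackaay--Mazorchuk--Miemietz--Tubbenhauer \cite{MMMT} replaced $\mathfrak{sl}_2$ by $\mathfrak{sl}_3$ and obtained the $2$-category $\cT_e$ of trihedral Soergel bimodules of level $e$. They constructed graded simple transitive $2$-representations for the generalized Dynkin diagrams of types $\mathsf A$ and $\mathsf D$. They left open whether the conjugate type $\mathsf{cA}$ and the exceptional type $\mathsf E$ occur, and whether anything else does. Their route to completeness is a classification problem for graphs, which they solved for $e\leq 3$, finding one extra graph.

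We settle these questions for all $e\geq 1$ (Theorems \ref{thm:main} and \ref{thm:tri}). The simple transitive $2$-representations of $\cT_e$ with non-trivial apex are the following.
\begin{itemize}
\item There is exactly one for each tricolored generalized $\ADE$ Dynkin diagram of level $e$. Each has a unique grading up to equivalence, and their number is
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c|c}
e & 1,2 & 5 & 9 & 21 & \text{other } e\equiv 0 \bmod 3 & \text{other } e\not\equiv 0\bmod 3\\ \hline
\text{number} & 1 & 3 & 19 & 10 & 7 & 2
\end{array}
\end{equation}
\item There is exactly one for each $(a,b)\in(\C^\times)^2$ with $b^{e+3}=a^3$. These are semisimple and cannot be graded.
\end{itemize}
We also list those with trivial apex. The second family would be invisible over the coinvariant algebra; it exists because $\cT_e$ is defined over a polynomial ring.

\subsection*{The $N$hedral case}
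A version for $\mathfrak{sl}_N$ was predicted in \cite{MMMT}. Lacabanne--Tubbenhauer--Vaz \cite{LTV} constructed the $N$hedral Hecke algebras and their asymptotic categories, but did not define the Hecke categories themselves. Elias--Thomas \cite{ET} have since proved the quantum Satake correspondence for all $N$ at generic parameter. Its integral form is left open there, but the generic statement turns out to be enough for us. We use it to define $\cT_e$ for every $N$, and we prove the classification in this generality. The diagrams are replaced by colored module categories over the fusion category $\Q_e$ of quantum $\mathfrak{sl}_N$, and the curve becomes $b^{e+N}=a^N$. Our results for $N=3$ do not depend on \cite{ET}.

The proof first passes to maximally singular bimodules, by a form of the $H$-reduction of \cite{MMMZ}, \cite{MMMTZ}, \cite{MMV}. It then separates central characters. Evaluating circles shows that only the origin and the above curve survive at level $e$. Over the punctured curve all indecomposable $1$-morphisms become invertible. Over the origin all $2$-morphisms of positive degree act as zero, which leaves $\Q_e$. For the table \eqref{eq:table} we use the known classification of module categories over $\Q_e$ for $N=3$.

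Our approach bypasses the graph classification problem of \cite{MMMT} and does not solve it. It does decide which solutions can be categorified.

\begin{conventions}
We work over $\C$ and fix $N\geq 2$, a level $e\geq 1$ and $m=e+N$. We fix a primitive $2m$th root of unity $\eta$ and put $\zeta=\eta^2$. The variable $\mathsf v$ records gradings, and $[k]=(\mathsf v^k-\mathsf v^{-k})/(\mathsf v-\mathsf v^{-1})$. Compositions are read from right to left. The sign $\doteq$ means equality up to a non-zero scalar. We write $\se_k,\sh_d,\sS_\lambda$ for the elementary, complete and Schur polynomials in $N$ variables.
\end{conventions}

\section{Some $\mathfrak{sl}_N$ combinatorics}

\subsection{Quantum $\mathfrak{sl}_N$ at a root of unity}\label{sec:tilt}
Let $X^+$ be the set of non-increasing $\lambda\in\Z^N$ modulo $(1,\dots,1)$. The \emph{level} of $\lambda$ is $\lambda_1-\lambda_N$, and its \emph{color} is $|\lambda|=\sum_i\lambda_i$ modulo $N$. Let $X^+(e)$ consist of the weights of level at most $e$. The indicator vector of $B\subset\{1,\dots,N\}$ is denoted by $\epsilon_B$.

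Let $\Tilt$ be the category of tilting modules for $U_\eta(\mathfrak{sl}_N)$, with its usual pivotal structure. We need the following standard facts, see \cite{AP}.
\begin{itemize}
\item The split Grothendieck ring of $\Tilt$ is the character ring. It is a polynomial ring in the fundamental modules $\Lambda^1,\dots,\Lambda^{N-1}$. We put $\Lambda^0=\Lambda^N=\one$.
\item If $\lambda$ has level at most $e+1$, the indecomposable tilting module $T_\lambda$ is simple with character $\sS_\lambda$. We then call it $L_\lambda$.
\item If $\lambda$ has level greater than $e$, then $T_\lambda$ is a summand of $L_\nu\otimes T_{\lambda-\nu}$ for some $\nu$ of level $e+1$. Killing these $T_\lambda$ gives the braided fusion category $\Q_e$. Its simple objects are the $L_\lambda$ with $\lambda\in X^+(e)$, and
\begin{equation}\label{eq:pieri}
\Lambda^k\otimes L_\lambda\cong\bigoplus_{|B|=k,\ \lambda+\epsilon_B\in X^+(e)}L_{\lambda+\epsilon_B}\qquad\text{in }\Q_e.
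\end{equation}
\end{itemize}
Moreover, the $\mathfrak{sl}_N$ web category \cite{Kup}, \cite{CKM} has free hom-spaces of finite rank over $\Z[q^{\pm1}]$. At $q=\eta$ its additive Karoubi envelope is $\Tilt$, see \cite{El2}.

The $2$-categories $\Tilt^\col$ and $\Q_e^\col$ have the colors $u\in\Z/N$ as objects. Their $1$-morphisms $u\to v$ are the modules of color $v-u$.

\begin{definition}
A \emph{colored module category} is a finite semisimple module category $\M$ over $\Q_e$ with a decomposition $\M=\bigoplus_{u\in\Z/N}\M_u$ such that $\Lambda^1\otimes\M_u\subset\M_{u+1}$. Equivalences are required to preserve colors.
\end{definition}

Thus colored module categories are the semisimple finitary $2$-representations of $\Q_e^\col$.

\subsection{Symmetric polynomials and their roots}

\begin{lemma}\label{lem:roots}
Let $z\in\C^N$. Assume that $\sh_d(z)=0$ for all $e<d<m$, or that $\sS_\nu(z)=0$ for all $\nu=(e+1,1^j)$ with $0\leq j\leq N-2$. Then either $z=0$, or the entries of $z$ are distinct and have the same non-zero $m$th power.
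\end{lemma}

\begin{proof}
The second assumption implies the first, since $\sS_{(d,1^j)}=\sum_{i=0}^j(-1)^i\sh_{d+i}\se_{j-i}$. Under the first, the polynomial $\prod_i(1-z_it)\cdot\sum_{d\leq e}\sh_d(z)t^d$ has degree at most $m$ and is congruent to $1$ modulo $t^m$. So it equals $1-at^m$ for some $a$. If $a=0$, then $z=0$. Otherwise the degree is $m$, so all $z_i$ are non-zero, and they are distinct $m$th roots of $a$.
\end{proof}

Fix $a,b\in\C^\times$ with $b^m=a^N$. Let $\mathcal P_{a,b}$ be the set of pairs $(u,A)$, where $u\in\Z$ and $A$ is a set of $N$ distinct $m$th roots of $a$ with product $\zeta^ub$, modulo $(u,A)\sim(u+N,\zeta A)$. Choose $c\in\C$ and $u_0\in\Z$ with $c^m=a$ and $c^N\zeta^{N(N-1)/2}=\zeta^{u_0}b$.

\begin{lemma}\label{lem:points}
The map
\[
X^+(e)\to\mathcal P_{a,b},\qquad \lambda\mapsto p_\lambda=\big(u_0+|\lambda|,\{c\zeta^{\lambda_i+N-i}\mid 1\leq i\leq N\}\big)
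\]
is a bijection. Multiplying the entries with $i\in B$ by $\zeta$ creates no repetition if and only if $\lambda+\epsilon_B\in X^+(e)$. In that case it gives the set belonging to $p_{\lambda+\epsilon_B}$.
\end{lemma}

\begin{proof}
Put $l_i=\lambda_i+N-i$. Then $\lambda$ is non-increasing of level at most $e$ if and only if $l_1>\dots>l_N>l_1-m$. Such sequences with a given set of residues modulo $m$ form one free orbit of the shift $l\mapsto(l_N+m,l_1,\dots,l_{N-1})$, which adds $m$ to the sum. Hence each pair $(u,A)$ comes from exactly one $\lambda\in\Z^N$. Adding $(1,\dots,1)$ corresponds to the relation $\sim$. After adding $\epsilon_B$ the inequalities still hold weakly, and they are strict precisely when the residues are distinct.
\end{proof}

\section{$N$hedral Soergel bimodules}

\subsection{The deformed realization}\label{sec:real}
Let $R=\C[x_1,\dots,x_N]$ with $\deg x_i=2$, and define $x_i$ for all $i\in\Z$ by $x_{i+N}=\zeta x_i$. For $i\in\Z/N$, let $\sigma_i$ swap $x_j$ and $x_{j+1}$ for all $j\equiv i$. This is the deformed realization of \cite{El1} at $q=\eta$. The $\sigma_i$ generate the finite group $W=G(m,m,N)$, cf.\ \cite{EJY}, so $R$ is a finite module over $Z=R^W$.

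A proper subset $I\subset\{\sigma_i\}$ generates a product $W_I$ of symmetric groups, with invariant ring $R^I$. For $J\subset I$, let $\mu_I^J\in R^J$ be the product of the positive roots $x_i-x_j$ of $W_I$ that are not roots of $W_J$, up to a non-zero scalar. Let $\ell_I^J$ be their number. The extension $R^I\subset R^J$ is Frobenius with trace
\[
\partial_I^J(f)\doteq\sum_{w\in W_I/W_J}w(f/\mu_I^J).
\]
We identify the color $u$ with $\{\sigma_i\mid i\neq u\}$ and put $\mu_u=\mu_u^\emptyset$. For $u\in\Z$, the ring $R^u$ consists of the $f^{(u)}=f(x_{u+1},\dots,x_{u+N})$ with $f$ symmetric.

\subsection{Singular Soergel bimodules}
We use a graded, additive, idempotent complete $2$-category $\cD$. Its objects are the proper subsets $I$, and its generating $1$-morphisms are $\Ind_I^J\colon I\to J$ and $\Res_I^J\colon J\to I$ for $J\subset I$. The symbols $\Hom$ and $\End$ include all degrees. Only three properties of $\cD$ will be needed.
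\begin{itemize}
\item[(P1)] We have $\End(\one_I)=R^I$, and elements of $R^I$ slide through $\Ind_I^J$ and $\Res_I^J$.
\item[(P2)] Up to isomorphism, $\Ind$ and $\Res$ are transitive. They are biadjoint, via cups and caps $\one_J\rightleftarrows\Ind\,\Res$ of degree $\ell_I^J$ and $\one_I\rightleftarrows\Res\,\Ind$ of degree $-\ell_I^J$, and the Frobenius relations \cite{ESW} hold. That is, the circle $\one_J\to\Ind\,\Res\to\one_J$ is $\mu_I^J$, and the circle $\one_I\to\Res\,\Ind\to\one_I$ enclosing $f\in R^J$ is $\partial_I^J(f)$. Finally (neck cutting), $\Ind\,\Res\to\one_J\to\Ind\,\Res$ is $\sum_if_i\cdot\mathrm{id}\cdot f_i^*$ for dual bases $f_i,f_i^*$.
\item[(P3)] There is a $2$-functor $\Phi\colon\Tilt^\col\to\cD$ with values in degree zero. For $0<k<N$ it sends $\Lambda^k\colon u\to v=u+k$ to $\Res_v^{u\cap v}\Ind_u^{u\cap v}$. If $\lambda,\lambda'$ have level at most $e+1$, then $\Hom(\Phi L_\lambda,\Phi L_{\lambda'})$ is a finitely generated $Z$-module with no negative degrees. Its degree-zero part is $\C\,\mathrm{id}$ if $\lambda=\lambda'$, and zero otherwise.
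\end{itemize}
We omit $\Phi$ from now on. By (P1), $Z$ is central in $\cD$.

Rotating the neck cutting relation writes the identity of $\Res_I^J\Ind_I^J$ as a sum of projections onto shifts of $\one_I$. This gives $\Res_I^J\Ind_I^J\cong R^J\otimes_{R^I}\one_I$, with degrees centered at zero. By adjunction, $\End(\Ind_I^J)=R^J$. Writing $\Ind_u=\Ind_u^\emptyset$ and $\Res_u=\Res_u^\emptyset$, transitivity gives
\begin{equation}\label{eq:resind}
\Res_{u+k}\Ind_u\cong(\Lambda^k\one_u)^{\oplus[k]![N-k]!}\qquad(0\leq k<N).
\end{equation}

\begin{lemma}\label{lem:bend}
For any $G\colon I\to J$, every composite $\one_J\to G\,\Res_I^J\to\one_J$ lies in $\mu_I^JR^J$.
\end{lemma}

\begin{proof}
By biadjointness, the first map is a cup followed by a map $\Ind_I^J\to G$, and the second is a map $G\to\Ind_I^J$ followed by a cap. The composite $\Ind_I^J\to G\to\Ind_I^J$ is an element of $R^J$, and the remaining circle is $\mu_I^J$.
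\end{proof}

\subsubsection{The case $N=3$}
Here $\cD$ is the Karoubi envelope of the diagrammatic $2$-category of \cite[Section 3.3]{El1}, \cite[Section 4.1]{MMMT}, specialized at $q=\eta$. In the notation used there, the primary colors are $(r,b,y)=(\sigma_1,\sigma_2,\sigma_0)$ and the secondary colors are $(p,g,o)=(0,1,2)$. White is $\emptyset$. The roots are
\[
\alpha_r=x_1-x_2,\qquad\alpha_b=x_2-x_3,\qquad\alpha_y=\eta^{-1}x_3-\eta x_1.
\]
Reductions like the one below appear in \cite{Kup} and \cite{El1}. We give the argument because we need it in all degrees.

\begin{proposition}
This $2$-category satisfies (P1)--(P3).
\end{proposition}

\begin{proof}
Sliding and (P2) follow from the defining relations. The relations hold for bimodules, so $R^I\to\End(\one_I)$ is injective. The $2$-functor $\Phi$ is that of \cite[Claim 3.19]{El1}. It sends an edge of a web to a primary strip, a vertex to a white triangle, and a face to a secondary region.

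Each crossing touches one white, two primary and one secondary region. Call an interior disk region \emph{small} if it is a bigon or a secondary square. Polynomials can be slid out of a small region. For a white bigon this uses that $R$ is generated by $R^\sigma$ and $R^{\sigma'}$ for distinct primary colors $\sigma,\sigma'$. The Reidemeister-like relations and the square relation then remove the region and lower the number of crossings.

\emph{Closed diagrams.} Take an innermost connected component. If it has no crossings, a circle relation turns it into a polynomial. Otherwise, give a region with $k$ corners the weight $1-k/3$, $1-k/4$ or $1-k/6$, according to whether it is white, primary or secondary. Since $\frac13+\frac14+\frac14+\frac16=1$, Euler's formula shows that the weights add up to $2$. The outer region has weight less than $1$, so some bounded region has positive weight. Primary and secondary regions have an even number of corners, and white ones have at least two. So this region is small. By induction every closed diagram is a polynomial, which proves (P1).

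\emph{Diagrams between products of fundamental $1$-morphisms.} We claim that these are spanned by images of non-elliptic webs, decorated with polynomials. We use induction on the number of crossings. Whenever a closed component or a small region appears, we remove it. So we may assume that all regions are disks and that all white regions have at least three sides.

A white region with more than three sides has two sides of the same color. Neck cutting between them splits it into two regions with fewer corners, and creates no crossings. So we may assume that all white regions are triangles.

The boundary of a primary region now alternates between \emph{ends}, which are sides of triangles or boundary intervals, and sides facing secondary regions. The colors of the latter alternate. If there are more than two ends, neck cutting between two such sides of equal color splits the region into two with fewer ends. So we may assume that all primary regions are strips. The diagram is then a decorated web without small faces, as claimed.

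There are finitely many non-elliptic webs with a given boundary \cite[Theorem 6.1]{Kup}. They have degree zero, and each $R^I$ is finite over $Z$. Hence the $2$-hom spaces are finitely generated over $Z$, have no negative degrees, and are spanned by webs in degree zero. This gives (P3).
\end{proof}

\subsubsection{The case $N\neq3$}
Let $\cO=\C[[q-\eta]]$, with fraction field $K$. Repeat Section \ref{sec:real} over $\cO$ with $q^2$ in place of $\zeta$. Let $\cD_\cO$ be the $2$-category of graded bimodules generated by induction and restriction, with all bimodule maps as $2$-morphisms. In $\Res_I^J=R^J_\cO$ the element $1$ has degree $-\ell_I^J$. Apply $-\otimes_\cO\C$ to the $2$-hom spaces, and let $\cD$ be the Karoubi envelope of the result.

We use the quantum Satake theorem, proved in \cite{El1} for $N\leq3$ and in \cite{ET} for $N\geq4$. Over $K$, it provides a $2$-functor from colored webs to these bimodules, given on $1$-morphisms as in (P3). The $2$-functor is bijective onto the $2$-morphisms of degree zero, and there are no $2$-morphisms of negative degree between $1$-morphisms in its image. The generating webs go to unit multiples of composites of Frobenius structure maps, so their images are defined over $\cO$, cf.\ \cite[Section 1.3]{ET}.

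\begin{proposition}
This $2$-category satisfies (P1)--(P3).
\end{proposition}

\begin{proof}
Properties (P1) and (P2) hold for bimodules \cite{ESW} and survive specialization. A $2$-hom space of $\cD_\cO$ is a submodule of a finitely generated free $R^I_\cO$-module. So it is finitely generated over $R^I_\cO$, and free of finite rank over $\cO$ in each degree. Its formation commutes with extension of scalars to $K$.

As there is no torsion, the web relations hold in $\cD_\cO$, and specializing gives $\Phi$. Since $\cO$ is complete, each $L_\lambda$ of level at most $e+1$ lifts to a summand of a product of fundamental objects over $\cO$. By characters, the lift becomes simple over $K$. So $\Hom(L_\lambda,L_{\lambda'})$ has the same graded dimension in $\cD$ as over $K$, and (P3) follows.
\end{proof}

\subsection{The $2$-quotient of level $e$}
Let $\cB\subset\cD$ be the $2$-full $2$-subcategory whose objects are $\emptyset$ and the colors, and whose $1$-morphisms are generated by the $\Ind_u$ and $\Res_u$ under composition, sums, shifts and summands. Let $\cT$ be its restriction to $\emptyset$, and $\cS$ its restriction to the colors. Thus $\cT$ is generated by the $\theta_u=\Ind_u\Res_u$. By \eqref{eq:resind}, $\cS$ is generated by the $\Lambda^k\one_u$.

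\begin{definition}
The $2$-category $\cT_e$ of \emph{$N$hedral Soergel bimodules of level $e$} is the quotient of $\cT$ by the identities of all $\Ind_{u+|\nu|}L_\nu\Res_u$ with $\nu$ of level $e+1$. Similarly, $\cS_e$ is the quotient of $\cS$ by the identities of the $L_\nu\one_u$.
\end{definition}

For $N=3$, this $\cT_e$ is the $2$-category of \cite[Section 4.3]{MMMT}, up to Karoubi envelope.

\begin{proposition}\label{prop:vanish}
In $\cS_e$ we have $\sh_d^{(u)}=0$ for all $u$ and all $e<d<m$.
\end{proposition}

\begin{proof}
For a tilting module $T\colon u\to v$, let $D_T\colon R^v\to R^u$ be the operation of enclosing a polynomial in a $T$-labeled circle. It is defined by the cups and caps of $\Tilt$. It depends only on the isomorphism class of $T$, is additive in $T$, and satisfies $D_{T'\otimes T}=D_TD_{T'}$ and $D_T(1)=\dim T$. Put
\[
z_d=(\eta^{2d+N-1},\eta^{N-3},\eta^{N-5},\dots,\eta^{1-N}).
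\]
We claim that, for $d\geq0$ and $1\leq k\leq N$,
\begin{equation}\label{eq:circle}
D_{\Lambda^k}\big(\sh_d^{(u+k)}\big)=\se_k(z_d)\,\sh_d^{(u)}.
\end{equation}
For $k=N$ this says $\sh_d^{(u+N)}=\zeta^d\sh_d^{(u)}$, which is clear.

Let $k<N$, $v=u+k$ and $J=u\cap v$. By (P3) and adjunction, the degree-zero cups and caps for $\Lambda^k$ are unique up to scalars. So $D_{\Lambda^k}$ is a scalar multiple of $f\mapsto\partial_u^J(\mu_v^Jf)$. Put $y_i=x_{u+i}$. Then
\[
\mu_u^J\doteq\prod_{i\leq k<j}(y_i-y_j),\qquad\mu_v^J\doteq\prod_{i\leq k<j}(\zeta y_i-y_j).
\]
Let $\Delta$ be the Vandermonde determinant, and let $\zeta^By$ arise from $y$ by multiplying the entries in $B$ by $\zeta$. We obtain
\[
D_{\Lambda^k}\big(f^{(v)}\big)=\kappa\sum_{|B|=k}\frac{\Delta(\zeta^By)}{\Delta(y)}f(\zeta^By)
\]
for a scalar $\kappa$. This is a Macdonald operator in the Schur case \cite[Chapter VI]{Mac}. The product $\Delta\sh_d$ is the alternant with exponents $(d+N-1,N-2,\dots,0)$. So the right-hand side for $f=\sh_d$ equals $\kappa\eta^{k(N-1)}\se_k(z_d)\sh_d(y)$. Taking $d=0$ and using $\dim\Lambda^k=\se_k(z_0)\neq0$ gives $\kappa\eta^{k(N-1)}=1$. This proves \eqref{eq:circle}.

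Let $\nu$ be a partition of level $e+1$. Writing $\sS_\nu$ as a homogeneous polynomial in $\se_1,\dots,\se_N$, we deduce $D_{L_\nu}(\sh_d^{(u+|\nu|)})=\sS_\nu(z_d)\sh_d^{(u)}$. The left-hand side vanishes in $\cS_e$. If $e<d<m$, the entries of $z_d$ in positions $1$ and $m+1-d$ coincide. So some $\sS_\nu(z_d)$ is non-zero by Lemma \ref{lem:roots}.
\end{proof}

\begin{remark}
The ring $R^u/(\sh_{e+1},\dots,\sh_{m-1})$ is the quantum cohomology ring of the Grassmannian of $N$-planes in $\C^m$, see \cite{ST}. We will not use this.
\end{remark}

\section{$N$hedral $2$-representation theory}

\subsection{Background}
All $2$-representations take values in additive, idempotent complete $\C$-linear categories. A $2$-representation is \emph{simple} if it is non-zero and has no non-zero proper ideal stable under the action. It is \emph{finitary} if its categories have finite-dimensional hom-spaces and finitely many indecomposables. \emph{Simple transitive} means simple and finitary; transitivity is then automatic.

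Unless we say otherwise, gradings are forgotten. In the graded versions of these notions, the action preserves degrees, ideals are homogeneous, indecomposables are counted up to shift, and total hom-spaces are finite-dimensional. A simple transitive $2$-representation of $\cT_e$ has \emph{non-trivial apex} if some $\theta_u$ acts non-trivially.

The next lemma is a variant of $H$-reduction \cite{MMMZ}, \cite{MMV} that needs no finiteness assumption.

\begin{lemma}\label{lem:corner}
Let $\cC$ be a linear $2$-category in which every $1$-morphism has a left adjoint. Let $\cC_E$ be its restriction to a set $E$ of objects. On equivalence classes, restriction is a bijection from the simple $2$-representations of $\cC$ that are non-zero on $E$ to the simple $2$-representations of $\cC_E$.
\end{lemma}

\begin{proof}
Say that $\bN$ is \emph{generated by $E$} if every object is a summand of a sum of objects $FX$ with $X$ over $E$. For $X,Y$ over $E$ and $G^\vee$ left adjoint to $G$, we have
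\[
\Hom(FX,GY)\cong\Hom(G^\vee FX,Y),
\]
and the right-hand side lies over $E$. This bijection respects stable ideals and morphisms of $2$-representations. So if $\bN$ is generated by $E$, then:
\begin{itemize}
\item[(i)] a stable ideal of $\bN$ is determined by its restriction to $E$;
\item[(ii)] a morphism $\bN\to\bN'$ that is fully faithful over $E$ is fully faithful.
\end{itemize}

Let $\bN$ be simple and non-zero on $E$. The identities over $E$ generate a non-zero ideal, so $\bN$ is generated by $E$. Any stable ideal of $\bN|_E$ is the restriction of the ideal it generates in $\bN$. Hence $\bN|_E$ is simple.

Conversely, let $\bM$ be a simple $2$-representation of $\cC_E$. Let $\bM^\uparrow(j)$ be the category of morphisms of $\cC_E$-representations from $\cC(j,-)|_E$ to $\bM$, with $\cC$ acting by precomposition. The Yoneda lemma gives $\bM^\uparrow|_E\simeq\bM$. By (i), the subrepresentation $\widetilde\bM\subset\bM^\uparrow$ generated by $E$ is simple. Finally, for $\bN$ as above, $X\mapsto(H\mapsto HX)$ is a morphism $\bN\to(\bN|_E)^\uparrow$ that is an equivalence over $E$. By (ii), it is an equivalence onto $\widetilde{\bN|_E}$.
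\end{proof}

The same proof works in the graded setting, with adjoints up to shift.

\begin{proposition}\label{prop:reduce}
The simple transitive $2$-representations of $\cT_e$ with non-trivial apex are in bijection with the simple transitive $2$-representations of $\cS_e$, up to equivalence. Corresponding ones are restrictions of the same simple transitive $2$-representation of $\cB$. The same holds in the graded setting.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:corner} to $\cB$ twice, with $E=\{\emptyset\}$ and with $E=\Z/N$. Let $\bN$ be a simple $2$-representation of $\cB$. By \eqref{eq:resind}, $\one_u$ is a summand of $\Res_u\Ind_u$. So $\bN(u)\neq0$ if and only if $\theta_u$ acts non-trivially. For the same reason, $L_\nu\one_u$ acts as zero if and only if $\Ind_{u+|\nu|}L_\nu\Res_u$ does.

If some $\bN(u)$ is non-zero, then $\bN(\emptyset)$ is the additive closure of the objects $\Ind_uX$, and $\bN(u)$ is the additive closure of the objects $\Res_uP$. By adjunction, one restriction is finitary if and only if the other is.
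\end{proof}

On a simple transitive $2$-representation, $Z$ acts by scalars. Indeed, for $z\in Z$ and an indecomposable object $X$, some $z-c$ with $c\in\C$ is nilpotent on $X$. The multiples of $z-c$ form a stable ideal not containing $\mathrm{id}_X$, so they vanish. We view the resulting \emph{central character} as a $W$-orbit $\chi\subset\C^N$, with maximal ideal $\fm_\chi\subset Z$. In the graded setting, elements of positive degree act nilpotently, so $\chi=\{0\}$.

\subsection{Non-zero central characters}
Fix an orbit $\chi\neq\{0\}$ and work in $\cD/\fm_\chi$. There $\End(\one_I)=R^I/\fm_\chi R^I$ is a product of finite-dimensional local algebras. They are indexed by the $W_I$-orbits in $\chi$, which we call the \emph{points} of $I$. We use the corresponding idempotents to split each object into its points. This does not affect $2$-representations.

A point of a color is a pair $(u,A)$, where $A$ is the multiset of values of $x_{u+1},\dots,x_{u+N}$. It is \emph{regular} if $A$ has no repetition. For $a,b\in\C^\times$ with $b^m=a^N$, the set
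\[
\chi_{a,b}=\{\xi\in\C^N\mid\xi_1^m=\dots=\xi_N^m=a,\ \xi_1\cdots\xi_N=b\}
\]
is a single orbit. Its regular points are the elements of $\mathcal P_{a,b}$.

\begin{lemma}\label{lem:etale}
Let $J\subset I$, and let $z$ be a point of $J$ lying over the point $p$ of $I$. If $\mu_I^J(z)\neq0$, then $\one_z\Ind_I^J\one_p$ and $\one_p\Res_I^J\one_z$ are mutually inverse equivalences.
\end{lemma}

\begin{proof}
Take $\xi\in z$. Its stabilizer in $W_I$ is generated by transpositions, and these lie in $W_J$ because $\mu_I^J(\xi)\neq0$. So $\xi$ has the same stabilizer in $W_I$ and $W_J$, and the local algebras at $p$ and $z$ coincide. On this factor the Frobenius extension has rank one, so its trace is multiplication by a unit. The relations in (P2) then show that all four cups and caps are invertible.
\end{proof}

\begin{proposition}\label{prop:nonzero}
Let $\chi\neq\{0\}$. Then $\cS_e$ has a simple transitive $2$-representation with central character $\chi$ if and only if $\chi=\chi_{a,b}$ for some $a,b$. It is then unique up to equivalence. Its value is the category of finite-dimensional vector spaces at each regular point, and zero at all other points.
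\end{proposition}

\begin{proof}
\emph{Step 1: the support.} If $\sh_d(A)\neq0$ for some $e<d<m$, then $\sh_d^{(u)}$ is a unit at $(u,A)$. So this point vanishes in $\cS_e/\fm_\chi$, by Proposition \ref{prop:vanish}. By Lemma \ref{lem:roots}, all points vanish unless $\chi=\chi_{a,b}$, which we now assume, and the non-regular points vanish in any case. Let $\cS'$ be the quotient of $\cS/\fm_\chi$ by the identities of the non-regular points. Then $\cS_e/\fm_\chi$ is a quotient of $\cS'$.

\emph{Step 2: fundamental $1$-morphisms.} Let $p=(u,A)$ be regular, $0<k<N$, $v=u+k$ and $J=u\cap v$. The points $z_B$ of $J$ over $p$ are indexed by the $k$-element subsets $B\subset A$. By Lemma \ref{lem:etale}, each $U_B=\one_{z_B}\Ind_u^J\one_p$ is an equivalence, and
\begin{equation}\label{eq:split}
\Lambda^k\one_p\cong\bigoplus_B\Res_v^J\one_{z_B}U_B.
\end{equation}
The point $z_B$ lies over $(v,(A\setminus B)\cup\zeta B)$. This point is regular if and only if $\mu_v^J(z_B)\neq0$. In that case the $B$th summand is an equivalence, by Lemma \ref{lem:etale}.

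\emph{Step 3: regular points are non-zero in $\cS'$.} Let $p$ be regular. An element of $\End(\one_p)$ that vanishes in $\cS'$ is a sum of composites $\one_p\to H\to\one_p$. Here $H$ is a product of $1$-morphisms $\one_{p''}\Lambda^k\one_{p'}$ along a closed path that visits a non-regular point. Consider the first such visit. By Step 2, $H$ is a direct sum of $1$-morphisms $G\,\Res_v^J\one_zU$, where $U\colon p\to z$ is an equivalence and $\mu_v^J(z)=0$. Conjugating by $U$ and applying Lemma \ref{lem:bend}, we see that the composite is a sum of non-units. As $\End(\one_p)$ is local, the identity is not such a sum.

\emph{Step 4: counting summands.} By Steps 2 and 3 and the Krull--Schmidt theorem, every $1$-morphism of $\cS'$ is a finite direct sum of equivalences between the points $p_\lambda$, each with local endomorphism ring. For $T\in\Tilt$, let $n(T)$ be the matrix whose $(\lambda',\lambda)$ entry counts the indecomposable summands of $\one_{p_{\lambda'}}T\one_{p_\lambda}$. Then $n$ is a ring homomorphism on the split Grothendieck ring of $\Tilt$.

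By \eqref{eq:split}, Lemma \ref{lem:points} and \eqref{eq:pieri}, $n(\Lambda^k)$ is the fusion matrix of $\Lambda^k$ in $\Q_e$. So $n(T)$ is the fusion matrix of $T$ for every $T$. This has two consequences.
\begin{itemize}
\item The $L_\nu$ of level $e+1$ vanish in $\cS'$. Hence $\cS'=\cS_e/\fm_\chi$.
\item For $\lambda\in X^+(e)$, the $1$-morphism $L_\lambda\one_{p_0}$ is an equivalence $p_0\to p_\lambda$.
\end{itemize}

\emph{Step 5: conclusion.} Every $1$-morphism of $\cS_e$ is a summand of a sum of $L_\lambda$ with $\lambda\in X^+(e)$. So all regular points are equivalent to $p_0$, and every $1$-morphism $p_0\to p_0$ is a sum of copies of $\one_{p_0}$. The maximal ideal of $\End(\one_{p_0})$ is nilpotent, so it acts as zero on any simple $2$-representation. A finitary category without non-trivial ideals is the category of finite-dimensional vector spaces. Lemma \ref{lem:corner} with $E=\{p_0\}$ finishes the proof.
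\end{proof}

\subsection{The zero central character}
Call a $1$-morphism of $\cS_e$ \emph{unshifted} if it is a direct sum of $L_\lambda\one_u$ with $\lambda\in X^+(e)$. By Section \ref{sec:tilt}, $\Phi$ induces a $2$-functor $\Q_e^\col\to\cS_e$. So unshifted $1$-morphisms are closed under composition and have adjoints of degree zero. They generate $\cS_e$ under shifts, sums and summands, and we may restrict attention to them. By (P3), the $2$-morphisms of positive degree between them span a $2$-ideal $\cJ$.

\begin{lemma}\label{lem:degzero}
The induced $2$-functor $\Q_e^\col\to\cS_e/\cJ$ is a biequivalence onto the unshifted $1$-morphisms.
\end{lemma}

\begin{proof}
By (P3) it suffices to show that no $L_\lambda\one_u$ vanishes in $\cS_e$. Some $\one_u$ is non-zero, by Proposition \ref{prop:nonzero}. Since $\one$ is a summand of $L_\lambda^*\otimes L_\lambda$, all $L_\lambda\one_u$ are non-zero for this $u$. Taking $\lambda$ of each color shows that every $\one_v$ is non-zero, and the same argument then applies to $v$.
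\end{proof}

\begin{proposition}\label{prop:zero}
The simple transitive $2$-representations of $\cS_e$ with central character $\{0\}$ are the indecomposable colored module categories, with $\cJ$ acting as zero. Each has a grading, unique up to equivalence, and this gives all graded simple transitive $2$-representations.
\end{proposition}

\begin{proof}
Let $\bM$ be such a $2$-representation, graded or not. Let $\bI$ be the span of the morphisms
\[
X\xrightarrow{\gamma_X}HX\xrightarrow{g}Y,
\]
where $g$ is arbitrary, $H$ is unshifted and $\gamma\colon\one_u\to H$ lies in $\cJ$. By naturality of $\gamma$, this is an ideal. If $\alpha\colon F\to G$ lies in $\cJ$, so does its mate $\gamma\colon\one\to GF^*$, and $\alpha_X$ factors through $\gamma_{FX}$. So $\bI$ contains all $\alpha_X$ with $\alpha\in\cJ$. In particular, $\bI$ is stable.

Naturality also gives
\[
g'\circ\gamma'_Y\circ g\circ\gamma_X=g'\circ H'(g)\circ(\gamma'\circ_h\gamma)_X.
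\]
Hence $\bI^n$ is spanned by morphisms $g\circ\gamma_X$ with $\deg\gamma\geq n$. The finitely many spaces $\Hom(\one_u,L_\lambda\one_u)$ are finitely generated over $Z$. So for large $n$ every such $\gamma$ lies in $\fm_{\{0\}}\Hom(\one_u,H)$ and acts as zero. Thus $\bI$ is nilpotent, and simplicity forces $\bI=0$. By Lemma \ref{lem:degzero}, we are left with $2$-representations of $\Q_e^\col$.

This $2$-category is fiat and has a single two-sided cell. By \cite[Theorem 2]{KMMZ}, on a simple transitive $2$-representation of a fiat $2$-category, the $1$-morphisms in the apex act as projective functors. Applied to the identities, this says that the underlying algebras are projective as bimodules, hence semisimple. Conversely, an indecomposable colored module category is clearly simple. This proves the ungraded statement.

Now let $\bM$ be graded. Forgetting the grading gives a transitive $2$-representation. Its simple transitive quotient is semisimple, so the radical is stable. The radical is homogeneous and therefore zero.

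Take a simple object $X$. Let $\M$ be the additive closure of the $L_\lambda X$, without shifts and with morphisms of degree zero. This is an indecomposable colored module category. Two shifts of $\M$ that share a simple object coincide. As $\M$ has finitely many simple objects, distinct shifts share none. So $\bM$ is obtained from $\M$ by freely adding shifts.
\end{proof}

\subsection{The classification}
Let $\bM_\M$ and $\bM_{a,b}$ be the $2$-representations of $\cT_e$ that correspond, under Proposition \ref{prop:reduce}, to those in Propositions \ref{prop:zero} and \ref{prop:nonzero}.

\begin{theorem}\label{thm:main}
Let $N\geq2$ and $e\geq1$. Up to equivalence, every simple transitive $2$-representation of $\cT_e$ occurs exactly once in the following list.
\begin{itemize}
\item[(a)] The $\mathbf V_\xi$, where $\xi\in\C^N$ is a common zero of $\mu_0,\dots,\mu_{N-1}$. These have rank one, the $\theta_u$ act as zero, and $R$ acts by evaluation at $\xi$.
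\item[(b)] The $\bM_\M$, where $\M$ runs over the equivalence classes of indecomposable colored module categories over $\Q_e$. There are finitely many.
\item[(c)] The $\bM_{a,b}$, where $a,b\in\C^\times$ satisfy $b^{e+N}=a^N$.
\end{itemize}
The graded simple transitive $2$-representations are $\mathbf V_0$ and the $\bM_\M$. Each has a unique grading up to equivalence.
\end{theorem}

\begin{proof}
Every $1$-morphism of $\cT$ is a summand of a sum of shifts of $\one_\emptyset$ and of $1$-morphisms $G\,\Res_u$. By Lemma \ref{lem:bend} and the circle relation, killing the $\theta_u$ leaves only $\one_\emptyset$, with endomorphism ring $R/(\mu_0,\dots,\mu_{N-1})$. This ring is central in the quotient, so it acts by scalars on a simple transitive $2$-representation. This gives (a), and only $\xi=0$ is compatible with a grading.

For non-trivial apex, combine Propositions \ref{prop:reduce}, \ref{prop:nonzero} and \ref{prop:zero}. By Lemma \ref{lem:corner} with $E=\{0\}$, the $\M$ in (b) correspond to the indecomposable module categories over the color zero part of $\Q_e$. This is a fusion category, so there are finitely many \cite[Corollary 9.1.6]{EGNO}.
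\end{proof}

\begin{proposition}\label{prop:shape}
\leavevmode
\begin{itemize}
\item[(i)] The indecomposable objects of $\bM_\M$, up to shift, are the $P_X=\Ind_uX$ with $X\in\M_u$ simple. For simple $Y\in\M_{u+k}$ with $0\leq k<N$, we have
\begin{gather*}
\operatorname{grdim}\Hom(P_X,P_Y)=\mathsf v^{N(N-1)/2}[k]![N-k]!\,\dim\Hom_\M(\Lambda^kX,Y),\\
\theta_{u+k}P_X\cong\big(\Ind_{u+k}\Lambda^kX\big)^{\oplus[k]![N-k]!}.
\end{gather*}
\item[(ii)] The $2$-representation $\bM_{a,b}$ is semisimple. It has one simple object $P_\xi$ for each $\xi\in\chi_{a,b}$ at which some $\mu_u$ is non-zero. We have $\theta_uP_\xi\cong\bigoplus_{w\in W_u}P_{w\xi}$ if $\mu_u(\xi)\neq0$, and $\theta_uP_\xi=0$ otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases the category is additively generated by the images of the $\Ind_u$. The formulas in (i) follow from \eqref{eq:resind} and adjunction. They show that the endomorphism algebra of $\bigoplus_XP_X$ is non-negatively graded, with degree-zero part spanned by the $\mathrm{id}_{P_X}$. So the $P_X$ are indecomposable and pairwise non-isomorphic.

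For (ii), Lemma \ref{lem:etale} identifies the value at $\xi$ with the value at the point $W_u\xi$ of $u$ whenever $\mu_u(\xi)\neq0$. Now apply Proposition \ref{prop:nonzero}.
\end{proof}

\subsection{The trihedral list}
Let $N=3$. The graph of a module category records the action of $\Lambda^1$ on its simple objects. We use the following known classification.

\emph{Taking graphs is a bijection from the equivalence classes of indecomposable module categories over $\Q_e$ to the graphs of level $e$ in Ocneanu's list} \cite{Oc}.

Indeed, there are $2$ such module categories for $e\leq2$, there are $6,8,5$ for $e=5,9,21$, and there are $4$ otherwise. See \cite[Theorems 1.1 and 1.3, Remark 1.2]{EG} and \cite[Theorem A2]{Ga}. That many pairwise distinct graphs are realized in \cite{EP} and \cite{EM}. These results concern $\eta=\exp(\pi i/m)$, and the other choices of $\eta$ are Galois conjugate to this one.

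The tricolorable graphs in the list are the generalized $\ADE$ Dynkin diagrams drawn in \cite[Appendix]{MMMT}:
\[
\mathsf A_e,\qquad\mathsf{cA}_e\ (e\geq3),\qquad\mathsf D_e\ (e\equiv0\bmod3),\qquad\mathsf E_5,\qquad\mathsf E_{9_1},\dots,\mathsf E_{9_4},\qquad\mathsf E_{21}.
\]
Each has three tricolorings compatible with its orientation, which differ by cyclic shifts.

\begin{theorem}\label{thm:tri}
Let $N=3$ and $e\geq1$. The graded simple transitive $2$-representations of $\cT_e$ with non-trivial apex, up to equivalence, are in bijection with the isomorphism classes of tricolored generalized $\ADE$ Dynkin diagrams $\Gamma$ of level $e$. Their number is given by \eqref{eq:table}. The one attached to $\Gamma$ decategorifies to the representation $\mathrm M_\Gamma$ of \cite[Section 5.1]{MMMT}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, we must classify the colorings of the module categories with the above graphs. The three colorings of $\M$ are all equivalent if $\M$ has a module autoequivalence that shifts the colors. Otherwise they are pairwise inequivalent. There are three cases.
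\begin{itemize}
\item Let $e\not\equiv0\bmod3$. The invertible object $L_{(e,0,0)}$ has non-zero color. By the braiding, it acts as a module autoequivalence.
\item The graph $\mathsf{cA}_e$ is the threefold cover of the graph of the charge conjugation module category. So $\M$ is the sum of three copies of that category, indexed by the colors. Cyclically permuting the copies is a module autoequivalence.
\item Every remaining graph has $e\equiv0\bmod3$ and is of type $\mathsf A$, $\mathsf D$ or $\mathsf E$. In each, some color has a vertex of valency two and some color has none. So no graph automorphism shifts the colors.
\end{itemize}
The first two cases give one colored module category and one tricolored graph. The last gives three of each. This proves the bijection, and adding up gives \eqref{eq:table}. For example, $e=9$ gives $3+1+3+4\cdot3=19$.

By Proposition \ref{prop:shape}, $\theta_v$ multiplies $[P_X]$ by $[3]!$ if $X$ has color $v$. Otherwise it sends $[P_X]$ to $[2]$ times the sum of the neighbors of color $v$, counted with multiplicity. This is the definition of $\mathrm M_\Gamma$.
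\end{proof}

\begin{corollary}
Let $\Gamma$ be a solution of the graph classification problem of \cite{MMMT} at level $e$. Then $\mathrm M_\Gamma$, with its vertex basis, decategorifies a graded $2$-representation of $\cT_e$ if and only if $\Gamma$ is a generalized $\ADE$ Dynkin diagram of level $e$. In that case the colored Kazhdan--Lusztig basis acts by matrices over $\mathbb N[\mathsf v^{\pm1}]$. In particular, the extra solution for $e=3$, the triangle with double edges, has no such categorification.
\end{corollary}

\begin{proof}
Such a $2$-representation is transitive, and its simple transitive quotient has the same decategorification. The matrices of the $\theta_u$ determine $\Gamma$, so Theorem \ref{thm:tri} applies. Positivity holds because the basis elements are classes of $1$-morphisms.
\end{proof}

\begin{remark}
For $N\geq4$, the module categories over $\Q_e$ are classified in \cite{EG} at all levels if $N\leq7$, and at all but finitely many levels for any given $N$. To make Theorem \ref{thm:main}(b) explicit in these cases, it remains to determine their colorings. We have not done this.
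\end{remark}

\subsection{Comparison with the dihedral case}

\begin{remark}
For $N=2$, Theorem \ref{thm:main}(b) gives the bicolored $\ADE$ Dynkin diagrams with Coxeter number $m$, as in \cite{KMMZ}, \cite{MT}. Proposition \ref{prop:shape}(i) gives the graded dimensions of their zigzag algebras. The orbits $\chi_{a,b}$ sweep out the reflecting lines of the dihedral group $G(m,m,2)$, with the origin removed, and each $\bM_{a,b}$ has rank $m$.
\end{remark}

\end{document}
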